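\documentclass[aip,jmp,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{When is the guiding center slow manifold exact? Rigidity and chaos in planar magnetic fields with finitely many harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guiding center dynamics is motion on a formal slow manifold in a charged particle's loop space. If that manifold were a true one, the particle would have an exact gyrosymmetry and an exact magnetic moment. I determine when the defining series converges for every magnetic field $B(x,y)\bm{e}_z$ whose strength is a trigonometric polynomial. The series for the slow manifold and for the adiabatic invariant converge, even near a single point, if and only if $B$ depends on one linear coordinate. No genericity assumption is made. Under two explicit nondegeneracy conditions, I then show that the drift separatrices split and the Lorentz flow has positive topological entropy for all small gyroradii, with the possible exception of a sequence tending to zero. There are no exceptions for the field that was used to test the recently proposed non-perturbative guiding center model. Both results come from one mechanism in the complex domain, and neither requires the computation of a Stokes constant.
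\end{abstract}

\maketitle

\section{Introduction}

A particle in a strong magnetic field gyrates so quickly that, on the timescale of its drift, it looks like a ring. Kruskal\cite{Kruskal} showed that this picture is consistent to all orders in the gyroradius. The Lorentz force has a formal circle symmetry, and the associated Noether invariant is the magnetic moment. Burby\cite{Burby} later gave the rings a direct meaning. They are the points of a formal slow manifold\cite{MacKay} in the space of phase space loops, and the magnetic moment is the action of a loop.

The word ``formal'' leaves a basic question open. For which magnetic fields do the rings really exist? The question has two versions. One may ask whether the series that defines the slow manifold converges. One may also fix the gyroradius and ask for an exact circle symmetry, whether or not it is given by a series. The existence of such a symmetry is the hypothesis of the non-perturbative guiding center model of Burby, Maldonado, Ruth, Messenger, and Carbajal.\cite{BMRMC} A negative answer is expected for most fields, but three difficulties stand in the way of a proof for any given field.
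\begin{enumerate}
\item No finite order of perturbation theory contains an obstruction. For analytic fields the symmetry fails by at most an exponentially small amount.\cite{Neishtadt,BS}
\item Theorems on the generic divergence of normal forms\cite{PM,Krikorian} do not identify the exceptions. In the present problem there are exceptions that no Euclidean symmetry explains (Remark \ref{rem:cosh}).
\item Exponentially small asymptotics reduces the question to the nonvanishing of a Stokes constant. This is usually checked by computer, one system at a time.\cite{BCGS}
\end{enumerate}

In this article I will overcome these difficulties for the fields $\bm{B}=B(x,y)\bm{e}_z$ in which $B$ is a real trigonometric polynomial, of any degree and with any period lattice. The field studied in Ref.\,\onlinecite{BMRMC} is of this kind. Theorem \ref{thm:rigid} answers the first version of the question completely. The slow manifold series converges if and only if $B$ is invariant under a line of translations. In every other case, each first integral of the perpendicular motion that is analytic near a state of rest with $B\neq0$ is a function of the energy. Theorems \ref{thm:split} and \ref{thm:chaos} answer the second version under two nondegeneracy conditions. For all small gyroradii outside a set that can accumulate only at zero, the drift separatrices split, the motion is chaotic, and no exact circle symmetry exists. For the field of Ref.\,\onlinecite{BMRMC} the exceptional set is empty.

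Section \ref{sec:setup} recasts the problem in terms of a return map. Section \ref{sec:end} proves the local obstruction on which everything rests. Sections \ref{sec:rigid} and \ref{sec:chaos} deduce the theorems, and Section \ref{sec:disc} compares them with earlier work and describes what remains open.

\section{Guiding centers in a planar field\label{sec:setup}}

\subsection{The Return Map}

Consider the equations $\dot{\bm{x}}=\bm{v}$, $\epsilon\,\dot{\bm{v}}=\bm{v}\times\bm{B}$ with $\bm{B}=B(x,y)\bm{e}_z$ and $B$ analytic. The motion along $\bm{e}_z$ is free and will be ignored. Write $\bm{v}=|\bm{v}|(\sin\theta,\cos\theta)$ and set $\rho=\epsilon|\bm{v}|$, which is constant. Because $\dot\theta=B/\epsilon$, the gyrophase may serve as the independent variable wherever $B\neq0$:
\begin{align}\label{lorentz}
\frac{dx}{d\theta}=\frac{\rho\sin\theta}{B(x,y)},\qquad \frac{dy}{d\theta}=\frac{\rho\cos\theta}{B(x,y)}.
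\end{align}
The \emph{return map} $P_\rho$ advances Eq.\,\eqref{lorentz} from $\theta=0$ to $\theta=2\pi$. It preserves the area form $B\,dx\wedge dy$. Its definition makes sense for complex $x,y,\rho$ and any holomorphic $B$. On compact subsets of $\{B\neq0\}\subset\mathbb{C}^2$ it is holomorphic for small $\rho$, and two Picard iterations give
\begin{align}\label{drift}
P_\rho=\text{id}+\rho^2D+O(\rho^3),\qquad D=\frac{\pi}{B^3}\,(-\partial_yB,\ \partial_xB).
\end{align}
The vector field $D$ is the $\nabla B$ drift. Its orbits lie in the level curves of $B$. A rotation of the coordinates shifts the origin of $\theta$, and therefore conjugates $P_\rho$ by a map within $O(\rho)$ of the identity. I will rotate coordinates freely.

There is a unique formal vector field $V=\sum_{n\ge2}\rho^nV_n$ whose time-one map is the Taylor series of $P_\rho$. Its leading coefficient is $V_2=D$. I will write $V[B]$ when the field needs to be indicated.

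\begin{lemma}\label{lem:alg}
Each component of $Q_n[B]=B^{2n-1}V_n[B]$ is a homogeneous polynomial of degree $n-1$ in $B$ and its derivatives, with universal constant coefficients.
\end{lemma}

\begin{proof}
By Picard iteration, the coefficient of $\rho^n$ in the pullback operator $P_\rho^*$ is a universal linear combination of products of $n$ factors, each equal to $B^{-1}\partial_x$ or $B^{-1}\partial_y$. The same is then true of $V=\log P_\rho^*$. Applying such a product to $x$ or $y$ gives a sum of terms, each a constant times $B^{-n-k}$ times a product of $k\le n-1$ derivatives of $B$.
\end{proof}

\subsection{Convergence of the Slow Manifold}

I will use the following facts from Ref.\,\onlinecite{Burby}. The formal slow manifold is the unique formal power series in $\epsilon$ that expresses the shape of a loop in terms of its slow variables and is invariant under loop space dynamics. For the perpendicular motion the relevant slow variables are the mean position and the adiabatic velocity. The manifold is invariant under phase shifts, and evaluating a loop at phase zero gives a formal near-identity map from the slow variables to $(\bm{x},\bm{v})$. The \emph{adiabatic invariant} $\mathcal{J}=\epsilon|\bm{v}|^2/(2|B|)+O(\epsilon^2)$ is the action of the loop through $(\bm{x},\bm{v})$.

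Fix a point $\bm{x}_*\in\mathbb{R}^2$ with $B(\bm{x}_*)\ne0$. I will say that one of these series \emph{converges near} $\bm{x}_*$ if it converges for small $\epsilon$, uniformly on a complex neighborhood of $(\bm{x}_*,0)$. Consider four properties.
\begin{enumerate}
\item[(a)] The slow manifold series converges near $\bm{x}_*$.
\item[(b)] The adiabatic invariant series converges near $\bm{x}_*$.
\item[(c)] The motion has a first integral that is analytic near $(\bm{x},\bm{v})=(\bm{x}_*,0)$ and is not a function of $|\bm{v}|$ alone.
\item[(d)] $B$ depends on a single linear coordinate.
\end{enumerate}
Property (c) does not depend on $\epsilon$, which can be absorbed into $\bm{v}$.

\begin{lemma}\label{lem:easy}
If $B$ is analytic and not constant, then $(d)\Rightarrow(a)\Rightarrow(b)\Rightarrow(c)$. Property $(c)$ implies that $V[B]$ converges for small $\rho$, uniformly on some open subset of $\mathbb{C}^2$.
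\end{lemma}

\begin{proof}
Suppose $B=A'(x)$ and take $\epsilon=1$. Then $p=v_y+A(x)$ is conserved, and for fixed $p$ the energy $\frac12v_x^2+\frac12(p-A(x))^2$ has a nondegenerate minimum. The action of this oscillator is analytic near $(\bm{x}_*,0)$. It generates an analytic circle action that commutes with the flow, so the parameterized orbits of the circle action form an invariant manifold in loop space. After restoring $\epsilon$ by scaling $\bm{v}$, this manifold is analytic in $\epsilon$ and reduces to the Larmor circles at $\epsilon=0$. It is therefore a graph over the slow variables, and by uniqueness its Taylor series is the formal slow manifold. This proves (a).

If (a) holds, then the loop action and the inverse of the evaluation map are analytic, which gives (b). Property (b) implies (c) because $B$ is not constant.

Now assume (c). Restricting the integral to $\theta=0$ gives a holomorphic function $K(x,y,\rho)$ with $K\circ P_\rho=K$. It is not a function of $\rho$ alone, since every nearby orbit crosses $\theta=0$. After subtracting $K(\bm{x}_*,\rho)$ and dividing by a power of $\rho$, I may assume that $K(\cdot,0)$ is not constant. Near a point where its differential is nonzero, choose a holomorphic function $L(x,y,\rho)$ with $dK\wedge dL=B\,dx\wedge dy$ for each $\rho$. Because $P_\rho$ preserves $K$ and area, it has the form $(K,L)\mapsto(K,L+f(K,\rho))$ with $f(K,0)=0$. It is therefore the time-one map of the holomorphic vector field $f\,\partial_L$, whose Taylor series in $\rho$ must be $V$.
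\end{proof}

\section{An obstruction at the end of a complex drift orbit\label{sec:end}}

\subsection{Motivating Ideas}

When $B$ is a trigonometric polynomial, a drift orbit $B=c$ can reach infinity in finite complex time. Along the way the field strength and the gyroradius stay fixed, while the gradient of $B$ grows exponentially. The drift orbit is therefore squeezed against a complex null curve $B=0$. However small the gyroradius is, the gyrating particle eventually comes within reach of that curve.

A particle that grazes a null curve feels almost no force. It runs along the curve for a long distance before it turns around, and this distance is very sensitive to its closest approach. I will select a complex trajectory with one nearly grazing gyration, and show that this gyration shears phase space more than all of the others combined. An invariant curve that is well behaved before the encounter then cannot be well behaved after it. Since a single term dominates, crude bounds suffice for the rest, and no exponentially small quantity has to be computed.

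\subsection{Regular Ends}

\begin{definition}
A holomorphic function $B$ has a \emph{regular end} if, for small $u$ and $t$, it has the form
\begin{align}\label{end}
B=t^{-d}\,U(u,t)\,u^m,\qquad t=e^{i\kappa y/d},\qquad u=x-x_0(t).
\end{align}
Here $\kappa>0$, the exponents $d$ and $m$ are positive integers, $x_0$ and $U$ are holomorphic near the origin, and $U(0,0)\neq0$.
\end{definition}

Fix $c>0$. For small $r>0$, let $\Gamma_r$ be a branch of the level curve $B=c$, regarded as a graph $y=y(u)$ over
\begin{align}
R_r=\{u:\ r/4<|u|<4r,\ |\arg u|<3\pi/4\}.
\end{align}
I will say that $P_\rho$ has \emph{invariant curves converging to} $\Gamma_r$, along a sequence $\rho\to0$, if the following holds over every relatively compact subdomain of $R_r$. For small $\rho$ in the sequence there are holomorphic graphs $W_\rho$ that converge uniformly to $\Gamma_r$, and $P_\rho^{\pm1}$ maps a point of $W_\rho$ into $W_\rho$ whenever the image lies over the subdomain.

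\begin{proposition}\label{prop:end}
Suppose $B$ has a regular end. There is an $\eta>0$ with the following property. If $r$ is sufficiently small, then there is no sequence $\rho\to0$ with $|\arg\rho|\le\eta$ along which $P_\rho$ has invariant curves converging to $\Gamma_r$.
\end{proposition}

The proof occupies the rest of this Section. It involves three small constants $\eta$, $r_0$, and $r$, chosen in that order, after which $\rho\to0$. The symbol $o(1)$ refers to this limit. The constants implied by $O$, $\lesssim$, and $\asymp$ depend only on $B$ and $c$, unless a subscript says otherwise.

\subsection{Variables Adapted to the Null Curve}

Set $q=1/(m+1)\le1/2$. Let $\alpha=\arctan(dx_0/dy)$ be the complex angle between the null curve and the $y$-axis. Both $\alpha$ and $\alpha_y=d\alpha/dy$ are $O(t)$. I will measure the gyrophase from the null curve by setting $\varphi=\theta-\alpha$, and I will use real $\varphi$ as the independent variable. Near $\Gamma_r$, the return map to $\varphi=0$ is conjugate to $P_\rho$. The conjugacy is obtained by solving Eq.\,\eqref{lorentz} for a short complex interval of $\theta$, and it is within $O(\rho)$ of the identity. It therefore suffices to prove Proposition \ref{prop:end} for this new return map.

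Define the flux coordinate $X=u\,(1+O(u,t))$ by
\begin{align}
X^{m+1}=\frac{(m+1)\cos\alpha}{U(0,0)}\int_0^uU(\bar u,t)\,\bar u^m\,d\bar u,
\end{align}
and set
\begin{align}
s=\frac{(m+1)\rho\,t^d}{U(0,0)},\qquad a=\frac{X^{m+1}}{s},\qquad h=a-1+\cos\varphi,\qquad \ell=e^\lambda=Xa^{-q}.
\end{align}
Powers of $a$ take their principal values. Because $\ell^{m+1}=s$, the variable $\lambda$ equals $i\kappa q\,y$ plus a constant. For each $\varphi$ the pair $(h,\lambda)$ therefore determines $y$ and $X=\ell a^q$, and serves as a coordinate system. A grazing gyration corresponds to $h=0$.

Let $\varrho=\rho/B$. Equation \eqref{lorentz} gives $du/d\theta=\varrho\sin\varphi/\cos\alpha$, and hence
\begin{align*}
\frac{da}{d\theta}=\sin\varphi+a\,(-i\kappa+O(t))\,\frac{dy}{d\theta}.
\end{align*}
With a prime denoting $d/d\varphi$, we have $\theta'=1+\alpha_yy'$, so the equations of motion become
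\begin{align}
\lambda'&=i\kappa q\,y', & h'&=y'\,\big[a\,(-i\kappa+O(t))+\alpha_y\sin\varphi\big],\label{eom1}\\
y'&=\frac{\varrho\cos(\varphi+\alpha)}{1-\alpha_y\varrho\cos(\varphi+\alpha)}, & \varrho&=\frac{qX}{a}\,(1+O(X,t)).\label{eom2}
\end{align}
These equations are exact. The symbols $O(t)$ and $O(X,t)$ stand for holomorphic functions of $(X,t)$ that vanish when $t=0$ and when $X=t=0$, respectively.

The leading-order adiabatic invariant of this system is $\ell I(h)$, where
\begin{align}
I(h)=\fint\cos\varphi\,(h+1-\cos\varphi)^q\,d\varphi=-q\fint\sin^2\!\varphi\,(h+1-\cos\varphi)^{q-1}\,d\varphi
\end{align}
and $\fint$ is the average over a period. If $|\arg h|\le3\pi/4$, the second integrand takes its values in a sector of opening at most $3\pi/4$, so there is no cancellation. It follows that
\begin{align}
|I(h)|\asymp(1+|h|)^{q-1},\qquad I(h)=-\tfrac{q}{2}\,h^{q-1}\,(1+O(1/h))\quad\text{as }h\to\infty.
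\end{align}
In addition, $I(h)<0$ for $h\ge0$, and the derivative satisfies $|I_h|\lesssim|h|^{-1/2}$ for small $h$. Define a variable $j$ and constants $\delta,H$ by
\begin{align}
\ell I(h)=-\frac{\rho}{2c}\,e^j,\qquad \delta=\frac{\pi\kappa q\rho}{c},\qquad H=\frac{qcr}{|\rho|}.
\end{align}
When $|j|\le1$, these definitions give
\begin{align}\label{sizes}
|\ell|\asymp|\rho|(1+|h|)^{1-q},\qquad |X|\lesssim|\rho|(1+|h|),\qquad |t|^d\asymp\big(|\rho|(1+|h|)\big)^m.
\end{align}
On $\Gamma_r$ we have $\varrho=\rho/c$. At $\varphi=0$, Eq.\,\eqref{eom2} therefore shows that
\begin{align}\label{onGamma}
h=\frac{qc\,u}{\rho}\,\big(1+O(r^{1/d})\big),\qquad j=O(r^{1/d})\qquad\text{on }\Gamma_r.
\end{align}

\subsection{Gyrations That Avoid the Null Curve}

\begin{lemma}\label{lem:far}
Suppose that $r_0/2\le|h|\le4H$, $|\arg h|\le3\pi/4$, and $|j|\le1$ at $\varphi=0$. Then the changes in $h$ and $j$ between $\varphi=0$ and $\varphi=\pm2\pi$ are
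\begin{align}
\Delta h=\pm i\delta\,e^j\,\big(1+O_{r_0}(|\rho h|^{1/d})\big),\qquad \Delta j=O_{r_0}\big(|\delta/h|\,|\rho h|^{1/d}\big).
\end{align}
\end{lemma}

\begin{proof}
In this proof constants may depend on $r_0$. Set $w=1/h$ and $Z=\ell h^q$, so that
\[
a/h=1+w(1-\cos\varphi),\qquad X=Z\,(a/h)^q.
\]
The ratio $a/h$ stays away from $(-\infty,0]$. Equations \eqref{eom1}--\eqref{eom2} therefore have the form
\[
(\log h,\lambda)'=wZ\,g(w,Z,t,\varphi).
\]
Here $g$ is bounded and holomorphic in $(w,Z,t)$ for $Z,t$ small and $w$ in a neighborhood of the compact sector $|w|\le2/r_0$, $|\arg w|\le3\pi/4$, vertex included. During one gyration each of $\log w$, $\log Z$, and $\log t$ changes by $O(wZ)$. Hence
\[
\Delta(\log h,\lambda)=\pm2\pi\,wZ\,\overline g(w,Z,t)+O(w^2Z^2),
\]
where $\overline g$ is the average of $g$ over $\varphi$. At $w=0$ the function $g$ is a $\varphi$-independent multiple of $\cos(\varphi+\alpha)$, so $\overline g$ is divisible by $w$. Replacing $\overline g(w,Z,t)$ with $\overline g(w,0,0)$ then gives
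\[
\Delta\log h=\mp2\pi i\kappa q\,\ell I/h+O(E),\qquad \Delta\lambda=\pm2\pi i\kappa q\,\ell I_h+O(E),
\]
with $E=|w^2Z|(|Z|+|t|)$. By Eq.\,\eqref{sizes}, $E\lesssim|\delta/h|\,|\rho h|^{1/d}$. The first claim follows because $-2\pi\kappa q\,\ell I=\delta e^j$. The second follows because the leading terms cancel in $\Delta j=\Delta\lambda+\Delta\log I$.
\end{proof}

\subsection{Gyrations That Graze the Null Curve}

Set
\begin{align}
h_*=|\rho|^{1+q/2},\qquad k_0=\lfloor r_0/|\delta|\rfloor.
\end{align}
The number $h_*$ is much smaller than the step $|\delta|$, but it is large enough that $|\rho|\,h_*^{q-1}\to0$. By the $k$'th \emph{gyration} I will now mean the interval $|\varphi-2\pi k|\le\pi$.

\begin{lemma}\label{lem:near}
Let $h=h_0\in[h_*,r_0]$ and $j=j_0$ at $\varphi=0$, with $|j_0|\le\eta$. Set $z_k=h_0+|k\delta|$. Then the solution exists for $|\varphi|\le2\pi k_0$, and in the $k$'th gyration
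\begin{align}\label{abound}
|\arg a|\le2\pi/3,\qquad |a|\asymp z_k+(\varphi-2\pi k)^2.
\end{align}
At $\varphi=2\pi k$ we have $h=h_0+ik\delta e^{j_0}(1+O(r_0^q))$ and $j=j_0+O(r_0^q)$. In the $0$'th gyration, $a=(h_0+1-\cos\varphi)(1+o(1))$ and $\lambda=\lambda(0)+o(1)$.
\end{lemma}

\begin{proof}
I use a continuity argument. Suppose that on an interval containing $0$ we have $|\lambda-\lambda(0)|\le1$, and that Eq.\,\eqref{abound} holds with $3\pi/4$ in place of $2\pi/3$ and with constants worse by a factor of two. Then $X$, $t$, and $\varrho=O(|\rho|h_*^{q-1})$ are all $o(1)$, and $|\sin\varphi|\lesssim|a|^{1/2}$. Equations \eqref{eom1}--\eqref{eom2} reduce to
\begin{align}\label{near}
\lambda'=i\kappa q^2\ell\,a^{q-1}(\cos\varphi+o(1)),\qquad h'=-i\kappa q\,\ell\,a^q\cos\varphi+o\big(|\rho|\,|a|^{q-1/2}\big).
\end{align}
Over the $k$'th gyration,
\begin{align}\label{integrals}
\int|a|^{-p}\,d\varphi\lesssim z_k^{1/2-p}\quad\text{if }p>\tfrac12,\qquad \int|a|^{-p}\,d\varphi\lesssim1\quad\text{if }p<\tfrac12.
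\end{align}
Therefore $\lambda$ changes by $O(|\rho|z_k^{-1/2})$ in the $k$'th gyration. This is $o(1)$ for $k=0$, and the sum over $|k|\le k_0$ is $O(r_0^{1/2})$. Likewise $h$ changes by $O(|\rho|)$ in each gyration, so $|h|\lesssim r_0$.

For $|\varphi|\le\pi$, Eq.\,\eqref{near} gives $|h-h_0|\lesssim|\rho|(h_0+\varphi^2)^q=o(h_0+\varphi^2)$. This proves the claims about the $0$'th gyration.

For $|\varphi|\ge\pi$, use $a^q=(1-\cos\varphi)^q+O(r_0^q)$ in Eq.\,\eqref{near} to find
\begin{align}\label{hformula}
h=h_0-i\kappa q\,\ell(0)\,\big(M(\varphi)+O(r_0^q|\varphi|)\big),\qquad M(\varphi)=\int_0^\varphi\cos\psi\,(1-\cos\psi)^q\,d\psi.
\end{align}
The function $M$ is real and Lipschitz, with $M(2\pi k)=2\pi kI(0)$ and $I(0)\neq0$. There is thus a fixed $c_0>0$ such that $|M(\varphi)|\asymp|k|$ when $|\varphi-2\pi k|\le c_0$ and $k\ne0$. Moreover $|\arg\ell(0)|\le2\eta$, because $I(h_0)<0$. For such $\varphi$, the quantity $a=h+1-\cos\varphi$ is therefore the sum of the positive number $h_0+1-\cos\varphi$ and a nearly imaginary number of size comparable to $|k\delta|$. For all other $\varphi$, the term $1-\cos\varphi$ dominates $h=O(r_0)$. In both cases Eq.\,\eqref{abound} holds, for small $r_0$, with constants that do not depend on the assumed ones. This closes the continuity argument. The values at $\varphi=2\pi k$ follow from Eq.\,\eqref{hformula} and $I(h)=I(0)+O(r_0^q)$.
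\end{proof}

\subsection{One Gyration Dominates}

\begin{proof}[Proof of Proposition \ref{prop:end}]
Suppose the invariant curves exist. By Eq.\,\eqref{onGamma}, for small $\rho$ the curve $W_\rho$ contains a holomorphic graph $j=Y(h)=O(r^{1/d})$ over
\[
\Omega=\{h:\ H/2<|h|<3H,\ |\arg h|<2\pi/3\}.
\]

\emph{Step 1: continuing the curve to $h_*$.} Let $N=\lfloor H/|\delta|\rfloor$. Start from $h_0\in[h_*,H]$ and $|j_0|\le\eta$, and let $(h_k,j_k)$ be the state at $\varphi=2\pi k$. If $h_0\le r_0$, apply Lemma \ref{lem:near} for $|k|\le k_0$. Apply Lemma \ref{lem:far} to all other gyrations. Induction shows that for $|k|\le N$
\begin{align}\label{orbit}
h_k=h_0+ik|\delta|\,(1+O(\eta)),\qquad |j_k-j_0|\le\eta/4.
\end{align}
Indeed, the first formula gives $|h_k|\asymp h_0+|k\delta|$. The increments of $j$ in Lemma \ref{lem:far} then sum to $O_{r_0}(r^{1/d})$, while Lemma \ref{lem:near} contributes $O(r_0^q)$.

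In particular $h_{\pm N}\in\Omega$. The two functions $j_{\pm N}-Y(h_{\pm N})$ are holomorphic in $(h_0,j_0)$ near $[h_*,H]\times\{|j_0|\le\eta\}$, and they differ from $j_0$ by at most $\eta/2$. By Rouch\'e's theorem each has exactly one zero $j_0=Y_\pm(h_0)$. The functions $Y_\pm$ are holomorphic near $[h_*,H]$, with $|Y_\pm|\le\eta/2$. When $h_0$ is near $H$ the whole orbit \eqref{orbit} lies over $\Omega$, so the invariance of $W_\rho$ gives $Y_+=Y=Y_-$ there. By the identity theorem, $Y_+=Y_-$ near $h_*$.

From now on follow the trajectory that starts at $h_0=h_*$, $j_0=Y_\pm(h_*)$. Carry the common graph of $Y_\pm$ along with the flow, and let $S(\varphi)=d\lambda/dh$ be its slope at the moving point.

\emph{Step 2: the slope far from the grazing gyration.} Repeat the Rouch\'e argument for the last $N-k_0$ gyrations in either direction, starting from $|h-h_{\pm k_0}|\le r_0/10$ and $|j|\le\eta$. Only Lemma \ref{lem:far} is needed now. It shows that at $\varphi=\pm2\pi k_0$ the transported curve is part of a graph $j=O_{r_0}(r^{1/d})$ over this disc. For small $r$, Cauchy's estimate gives $|dj/dh|\le1$. Since $S=dj/dh-I_h/I$,
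\begin{align}\label{Send}
|S(\pm2\pi k_0)|\lesssim r_0^{-1/2}.
\end{align}

\emph{Step 3: all gyrations but one.} Write the equations of motion as $h'=F$, $\lambda'=G$. The slope obeys the Riccati equation
\begin{align}\label{riccati}
S'=\partial_hG+\big(\partial_\lambda G-\partial_hF-S\,\partial_\lambda F\big)\,S.
\end{align}
The estimates \eqref{near} remain valid when $h$ is displaced from the trajectory by up to $|a|/10$ and $\lambda$ by up to $1/10$. By Cauchy's estimates,
\begin{gather}
\partial_hG=i\kappa q^2(q-1)\,\ell\,a^{q-2}\,(\cos\varphi+o(1)),\label{forcing}\\
|\partial_\lambda G|+|\partial_hF|\lesssim|\rho|\,|a|^{q-3/2},\qquad |\partial_\lambda F|\lesssim|\rho|\,|a|^{q-1/2}.\nonumber
\end{gather}
By Eq.\,\eqref{integrals}, the integrals of the moduli of these three quantities over the $k$'th gyration are, respectively,
\begin{align}\label{three}
O\big(|\rho|z_k^{q-3/2}\big),\qquad O\big(|\rho|z_k^{q-1}\big),\qquad O(|\rho|).
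\end{align}
Integrate Eq.\,\eqref{riccati} inward from $\varphi=\pm2\pi k_0$. As long as the modulus of the bracket has integral at most $1$, Gronwall's inequality and Eq.\,\eqref{Send} show that in the $k$'th gyration, $k\neq0$,
\begin{align}\label{Sbound}
|S|\lesssim r_0^{-1/2}+\sum_{l=|k|}^{k_0}|\rho|\,z_l^{q-3/2}\lesssim z_k^{-1/2}.
\end{align}
The integral of the modulus of the bracket is then at most a constant times $\sum_{k=1}^{k_0}|\rho|(z_k^{q-1}+z_k^{-1/2})\lesssim r_0^q$, which is less than $1$. So Eq.\,\eqref{Sbound} persists down to $|\varphi|=\pi$. Because $q\le1/2$, its first inequality yields
\begin{align}\label{Spi}
|S(\pm\pi)|\lesssim|\rho|^{q-1/2}\log(1/|\rho|).
\end{align}

\emph{Step 4: the grazing gyration.} By Eq.\,\eqref{forcing} and the last statement of Lemma \ref{lem:near},
\[
\int_{-\pi}^\pi\partial_hG\,d\varphi=i\kappa q^2(q-1)\,\ell(0)\,h_*^{q-3/2}\bigg(\int_{-\infty}^\infty(1+\xi^2/2)^{q-2}\,d\xi+o(1)\bigg).
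\]
Both the modulus of this integral and the integral of $|\partial_hG|$ are comparable to
\[
\Lambda=|\rho|\,h_*^{q-3/2}=|\rho|^{q-1/2}\,|\rho|^{-q(3-2q)/4}.
\]
Equation \eqref{Spi} says that $S(\pm\pi)=o(\Lambda)$. While $|S|=O(\Lambda)$, Eq.\,\eqref{three} shows that the modulus of the bracket in Eq.\,\eqref{riccati} has integral $O(|\rho|h_*^{q-1}+|\rho|\Lambda)=o(1)$ over the $0$'th gyration. Gronwall's inequality, started at $\varphi=-\pi$, therefore gives $|S|=O(\Lambda)$ throughout this gyration, and
\[
S(\pi)-S(-\pi)=\int_{-\pi}^\pi\partial_hG\,d\varphi+o(\Lambda).
\]
The left-hand side is $o(\Lambda)$, while the right-hand side has modulus comparable to $\Lambda$. This is a contradiction.
\end{proof}

\section{Convergence implies symmetry\label{sec:rigid}}

Let $B=\sum_{\bm{k}}B_{\bm{k}}e^{i\bm{k}\cdot\bm{x}}$ be a real trigonometric polynomial, which means that the sum is finite and the frequencies lie in a lattice. Its \emph{Newton polygon} $\mathcal{N}$ is the convex hull of the frequencies that occur, and is symmetric about the origin. Either $B$ depends on one linear coordinate, or $\mathcal{N}$ contains the origin in its interior.

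In the second case let $\mathcal{E}$ be an edge of $\mathcal{N}$. Rotate the coordinates so that $\mathcal{E}$ lies on the line $k_y=-\kappa$ with $\kappa>0$. Since $\mathcal{E}$ is parallel to a lattice vector, every $k_y$ is an integer multiple of $\kappa/d$ for some positive integer $d$. Therefore
\begin{align}\label{edge}
B=t^{-d}\,\big(b(x)+t\,b_1(x)+\dots+t^{2d}\,b_{2d}(x)\big),\qquad t=e^{i\kappa y/d}.
\end{align}
I will call $b$ the \emph{edge polynomial} and $B_{\mathcal{E}}=e^{-i\kappa y}b(x)$ the \emph{edge field}. Up to an exponential factor, $b$ is a polynomial in one exponential of $x$, and it has at least two terms. It therefore has a complex zero.

\begin{theorem}\label{thm:rigid}
Let $B$ be a nonconstant real trigonometric polynomial, and let $B(\bm{x}_*)\ne0$. Then properties $(a)$, $(b)$, $(c)$, and $(d)$ are equivalent. In particular, unless $B$ depends on a single linear coordinate, neither the slow manifold series nor the adiabatic invariant series converges near any point.
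\end{theorem}

\begin{proof}
By Lemma \ref{lem:easy} it is enough to reach a contradiction from two assumptions: $\mathcal{N}$ contains the origin in its interior, and $V[B]$ converges uniformly on an open subset of $\mathbb{C}^2$.

I will first pass the convergence to an edge field. By Lemma \ref{lem:alg}, $Q_n[B]$ is a trigonometric polynomial with frequencies in $(n-1)\mathcal{N}$. After multiplication by a monomial it is a polynomial of degree $O(n)$ in $(e^{i\bm{k}_1\cdot\bm{x}},e^{i\bm{k}_2\cdot\bm{x}})$, where $\bm{k}_1,\bm{k}_2$ is a basis of the lattice. By assumption this polynomial is bounded by $C^n$ on a fixed polydisc. Apply Cauchy's estimates at the center of the polydisc and re-expand about the origin. Because the degree is $O(n)$, the result is that every Fourier coefficient of $Q_n[B]$ is bounded by $C_1^n$ for some constant $C_1$.

A sum of $n-1$ frequencies from $\mathcal{N}$ lies on $(n-1)\mathcal{E}$ if and only if each of them lies on $\mathcal{E}$. Hence $Q_n[B_{\mathcal{E}}]$ is exactly the part of $Q_n[B]$ with frequencies on $(n-1)\mathcal{E}$. On each compact subset of $\mathbb{C}^2$ it therefore grows at most exponentially with $n$. It follows that $V[B_{\mathcal{E}}]$ converges for small $\rho$ on every compact subset of $\{B_{\mathcal{E}}\ne0\}$. Its time-one map is the return map of $B_{\mathcal{E}}$, since the two have the same Taylor series.

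Now let $x_0$ be a zero of $b$, of multiplicity $m$. The edge field has a regular end there, with $d=1$, constant $x_0$, and $U=b(x)/(x-x_0)^m$. Take $c=1$ and $r$ small. Near the closure of $\Gamma_r$, the holomorphic vector field $\rho^{-2}V[B_{\mathcal{E}}]$ tends to the drift of $B_{\mathcal{E}}$ as $\rho\to0$. This drift is tangent to $\Gamma_r$, and its $x$-component there is $\pi i\kappa\neq0$. Since $R_r$ is simply connected, the integral curves of $V[B_{\mathcal{E}}]$ through a fixed point of $\Gamma_r$ are graphs over $R_r$ that converge to $\Gamma_r$. They are invariant under the return map. This contradicts Proposition \ref{prop:end}.
\end{proof}

\begin{remark}\label{rem:cosh}
Theorem \ref{thm:rigid} does not extend to all analytic fields, or even to finite sums with complex frequencies. For $B=c_1\cosh x+c_2\cos y$ and $\epsilon=1$, direct differentiation shows that
\[
\tfrac12v_x^2-c_2\,v_x\sin y-c_1\,v_y\sinh x-\tfrac12B^2
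\]
is conserved. So (c) holds, although $B$ has no continuous symmetry when $c_1c_2\ne0$. This example belongs to the integrable families of Dorizzi, Grammaticos, Ramani, and Winternitz.\cite{DGRW} The edges of its Newton polygon are null vectors of the complexified metric, and for that reason the form \eqref{edge} is not available.
\end{remark}

\section{Chaos at small gyroradius\label{sec:chaos}}

Divergence of an adiabatic series does not by itself imply non-adiabatic behavior, as Bhattacharjee\cite{Bhattacharjee} has recently stressed. This Section shows that the obstruction of Section \ref{sec:end} also acts on real trajectories. Throughout, $B>0$ is a real trigonometric polynomial that does not depend on a single linear coordinate, and I assume:
\begin{enumerate}
\item[(H1)] Every edge polynomial of $B$ has only simple zeros.
\end{enumerate}

\subsection{Drift Separatrices in Complex Time}

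A \emph{separatrix} is a nonconstant real solution $\gamma(\tau)$ of $d\gamma/d\tau=D(\gamma)$ that tends to nondegenerate saddle points $p_\pm$ of $B$ as $\tau\to\pm\infty$. Let $c$ be the value of $B$ along $\gamma$.

\begin{lemma}\label{lem:sep}
There are finite $T,\sigma>0$ such that $\gamma$ is holomorphic on the strip $|\mathrm{Im}\,\tau|<\sigma$ and on the half-planes $|\mathrm{Re}\,\tau|>T$. It continues across the line $\mathrm{Im}\,\tau=\sigma$ except at a finite, nonempty set of points $\tau_1,\dots,\tau_n$. At each $\tau_l$ it runs into a regular end, with
\begin{align}\label{utau}
u=\frac{\pi i\kappa}{c^2}\,(\tau-\tau_l)\,\big(1+O(|\tau-\tau_l|^{1/d})\big).
\end{align}
\end{lemma}

\begin{proof}
Near $p_-$ the orbit $\gamma$ is a holomorphic function of $e^{\nu\tau}$, where $\nu>0$ is the unstable eigenvalue. It is therefore bounded and $2\pi i/\nu$-periodic on a left half-plane. Similarly, it is bounded on a right half-plane. If $\gamma$ were entire it would be bounded, hence constant. So the maximal strip has a finite half-width $\sigma$.

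Let $\tau$ approach a point of the upper boundary. If $\mathrm{Im}\,\gamma$ stays bounded along some sequence, then $\gamma$ continues past this point by the local existence theorem, because $D$ is periodic in the real directions. Otherwise $|\mathrm{Im}\,\gamma|\to\infty$, and the largest term in the Fourier sum for $B$ tends to infinity. Since the sum equals $c$, a second term must be comparable to the largest. This forces the direction of $\mathrm{Im}\,\gamma$ to approach the normal of an edge, while the component along the edge stays bounded. In the coordinates of Eq.\,\eqref{edge}, it follows that $t\to0$ and $b(x)\to0$ with $\mathrm{Im}\,x$ bounded. By connectedness the edge is fixed and $x$ tends to one zero of $b$. By (H1) and the implicit function theorem, $B$ has the form \eqref{end} there with $m=1$.

On $B=c$, Eqs.\,\eqref{drift} and \eqref{end} give $du/d\tau=\pi(i\kappa+O(t))/c^2$. This proves Eq.\,\eqref{utau}, and it shows that $\gamma$ continues along every path in a punctured disc about the singular point. The singular points are therefore isolated. They lie in $|\mathrm{Re}\,\tau|\le T$, so there are finitely many.
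\end{proof}

Number the $\tau_l$ from left to right. Let $\mathcal{U}$ be the union of the strip, the two half-planes, and a thin neighborhood of the line $\mathrm{Im}\,\tau=\sigma$, cut vertically upward from each $\tau_l$. This domain is simply connected and $\gamma$ is holomorphic on it. Following the drift from a real transversal through $\gamma(0)$ provides local coordinates $(\tau,B)$ along $\gamma$, over any compact subset of $\mathcal{U}$.

By Eq.\,\eqref{drift} and the implicit function theorem, $P_\rho$ has a unique fixed point near each of $p_\pm$ for small $\rho\ne0$. These fixed points represent closed cyclotron orbits. Their invariant manifolds can be followed for complex $\rho$.

\begin{lemma}\label{lem:manifolds}
Let $\arg\rho^2$ range over a closed subinterval of $[-\pi/3,\pi/3]$, and let $\mathcal{K}$ be a compact set such that all rays $\tau-\rho^2[0,\infty)$ with $\tau\in\mathcal{K}$ lie in $\mathcal{U}$. For small $\rho$, the unstable manifold of the fixed point near $p_-$ contains a graph $B=c+Y^u_\rho(\tau)$ over a neighborhood of $\mathcal{K}$. The function $Y^u_\rho$ is holomorphic in $(\tau,\rho)$ and tends to zero uniformly with $\rho$. The same holds for the stable manifold of the fixed point near $p_+$, with the rays $\tau+\rho^2[0,\infty)$ and a function $Y^s_\rho$.
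\end{lemma}

\begin{proof}
Center the eigencoordinates of the saddle at the fixed point. On a small fixed polydisc, $P_\rho$ is the sum of the linear map $\text{diag}(1+\nu\rho^2,1-\nu\rho^2)$ and a term whose Lipschitz constant is an arbitrarily small multiple of $|\rho|^2$. We have $|1+\nu\rho^2|\ge1+\nu|\rho|^2/3$ and $|1-\nu\rho^2|\le1-\nu|\rho|^2/3$. The usual graph transform is therefore a contraction on holomorphic graphs of small slope over a disc that does not depend on $\rho$. Its fixed point is the local unstable manifold, and it is holomorphic in $\rho$. Any limit of these graphs as $\rho\to0$ contains $p_-$ and is tangent to $D$, so it is the local unstable manifold of the drift.

By Eq.\,\eqref{drift}, iterating $P_\rho^{-1}$ is a consistent one-step scheme for the drift with time step $-\rho^2$. The iterates therefore approximate the complex drift flow uniformly near any compact segment of one of the rays. Define the graph by the condition that the backward iterates, which follow the ray, land on the local unstable manifold. By Rouch\'e's theorem this determines one value of $B$ near $c$ for each $\tau$, with the stated properties.
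\end{proof}

\subsection{The Separatrices Split}

For small real $\rho$, both $Y^u_\rho$ and $Y^s_\rho$ are defined on a fixed disc about $\tau=0$. I will say that $\gamma$ \emph{splits} if they are not identical there.

\begin{theorem}\label{thm:split}
Assume $(H1)$ and let $\gamma$ be a separatrix. There is a $\rho_0>0$ such that $\gamma$ splits for all $\rho\in(0,\rho_0]$ outside a set whose only possible accumulation point is $0$. If $n=1$ in Lemma \ref{lem:sep}, then $\gamma$ splits for every sufficiently small $\rho>0$.
\end{theorem}

\begin{proof}
For small $\beta_0$ and $\rho_0$, Lemma \ref{lem:manifolds} shows that $Y^u_\rho-Y^s_\rho$ is holomorphic for $\tau$ in a disc about $0$ and $\rho$ in the sector $0<|\rho|<2\rho_0$, $|\arg\rho|<\beta_0$. If the first claim fails, this difference vanishes on the whole sector. In that case choose a small $\beta>0$ and let $\rho\to0$ with $\arg\rho=-\beta/2$. If $n=1$ and the second claim fails, set $\beta=0$ and let $\rho\to0$ through real values for which $\gamma$ does not split. In both cases $Y^u_\rho=Y^s_\rho$ near $\tau=0$ along the sequence.

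Consider the regular end at the leftmost singular point $\tau_1$. By Eq.\,\eqref{utau}, the region $R_r$ corresponds to a small annular sector about $\tau_1$, centered on the downward direction. Take $\beta$ small and then $r$ smaller still. The rays of Lemma \ref{lem:manifolds} then lie in $\mathcal{U}$ in the following cases.

Backward rays from the part $\arg u<\pi/4$ of $R_r$ pass below $\tau_1$ or start to its left. They rise at most $O(r+\beta)$ above the strip before they enter the left half-plane, and they meet no cut. Forward rays from the part $\arg u>-\pi/4$ pass below $\tau_1$ or start to its right. If $\beta>0$ they descend into the strip before they reach the cut at $\tau_2$, and if $n=1$ there is no further cut. Finally, both rays lie in $\mathcal{U}$ for each point of the path that runs from $0$ along the real axis to $\mathrm{Re}\,\tau_1$ and then vertically up into $R_r$.

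By continuation along this path, $Y^u_\rho=Y^s_\rho$ on the overlap $|\arg u|<\pi/4$. The two graphs therefore join to form invariant curves that converge to $\Gamma_r$. For $\beta\le2\eta$ this contradicts Proposition \ref{prop:end}.
\end{proof}

\begin{remark}
Complex $\rho$ is needed only to tilt the direction of the drift, so that a trajectory meets the singular points one at a time. For real $\rho$, the contributions of several singular points could cancel at special values. This is why an exceptional set appears in the statement.
\end{remark}

\subsection{Non-Existence of an Exact Gyrosymmetry}

Since $B$ is periodic, each energy surface may be regarded as the compact manifold $T^2\times S^1$. At a fixed $\rho$, an exact slow manifold is a smooth invariant family of parameterized loops that is closed under phase shifts and fibers the energy surface. Shifting the phase along the loops then defines a smooth free circle action that commutes with the flow. This is also the kind of symmetry postulated in Ref.\,\onlinecite{BMRMC}. To exclude it I need one more condition.
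\begin{enumerate}
\item[(H2)] Some connected component of a level set of $B$ on $T^2$ contains a critical point, all of its critical points are nondegenerate saddles, and any two of them are related by a Euclidean isometry that preserves $B$.
\end{enumerate}
Condition (H2) holds, for example, if $B$ is a Morse function on $T^2$ with distinct critical values.

\begin{theorem}\label{thm:chaos}
Assume $(H1)$ and $(H2)$. For all small $\rho>0$, outside a set whose only possible accumulation point is $0$, the Lorentz flow on the energy surface has positive topological entropy, and no smooth free circle action commutes with it. If $n=1$ for each separatrix in the component of $(H2)$, these conclusions hold for every sufficiently small $\rho>0$.
\end{theorem}

\begin{proof}
The component in (H2) is a finite directed graph of separatrices, with two incoming and two outgoing edges at each vertex. It therefore contains a cycle. By Theorem \ref{thm:split} I may assume that every separatrix in the cycle splits. I claim that $Y^u_\rho-Y^s_\rho$ then changes sign on the real axis for each of them.

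This follows from the standard relation between flux and action.\cite{MMP} On $\mathbb{R}^2\times S^1$ let $\vartheta=\bm{A}\cdot d\bm{x}+\rho(\sin\theta\,dx+\cos\theta\,dy)$, where $\bm{A}$ is a vector potential. The form $d\vartheta$ vanishes on any surface ruled by trajectories, and it restricts to $B\,dx\wedge dy$ on $\theta=0$. Join the two graphs by a segment at $\tau=0$. By Stokes' theorem, the signed area enclosed by the two graphs, this segment, and its image under $P_\rho$ equals, up to sign, the difference of $\oint\vartheta$ over the two closed cyclotron orbits. By (H2) and the uniqueness of the fixed points, these orbits are congruent under an isometry that preserves $B$. (A reflection is to be combined with time reversal.) They have the same length and enclose the same flux, so their actions agree. The signed area is therefore zero, which proves the claim.

The stable and unstable manifolds thus cross topologically along every edge of a cycle of hyperbolic fixed points. By a theorem of Burns and Weiss,\cite{BW} a surface diffeomorphism with such a homoclinic or heteroclinic cycle has positive topological entropy. So $P_\rho$ has positive entropy, and so does the flow.

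On the other hand, a flow that commutes with a free circle action has the same entropy as its quotient flow.\cite{Bowen} Here the quotient would be a flow on a compact surface, and every such flow has zero entropy.\cite{Young}
\end{proof}

\subsection{Example: The Test Field of the Non-Perturbative Model}

The model of Ref.\,\onlinecite{BMRMC} was tested on the field
\begin{align}
B=1+0.3\cos(3x+y)+0.3\cos(x+3y)=1+0.6\cos(2x+2y)\cos(x-y).
\end{align}
Each edge polynomial has two terms, so (H1) holds. The level set $B=1$ is a grid of straight lines. Its crossings are nondegenerate saddles, and any two of them are related by a period of $B$, possibly combined with the reflection $x\leftrightarrow y$. So (H2) holds as well.

Along each separatrix the drift has the form $d\xi/d\tau=\nu\sin\xi$ in a suitable affine parameter $\xi\in(0,\pi)$. The solution $\tan(\xi/2)=e^{\nu\tau}$ has exactly one singular point on the upper boundary of its strip, namely $\tau=i\pi/(2\nu)$. Thus $n=1$. The motion in this field is chaotic, and has no exact gyrosymmetry, for \emph{every} sufficiently small gyroradius.

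\section{Discussion\label{sec:disc}}

The arguments above draw on three lines of earlier work.
\\ \\
\noindent (1) P\'erez-Marco\cite{PM} used growth inequalities for polynomials to prove dichotomies between convergence and generic divergence of normal forms, and Krikorian\cite{Krikorian} proved that Birkhoff normal forms generically diverge. The first half of the proof of Theorem \ref{thm:rigid} uses an inequality of the same kind. It is applied in the position variables rather than in the parameters of the system, which is why the conclusion holds for each individual field. The use of the boundary of a Newton polygon to obstruct integrability goes back to Kozlov and Treshchev,\cite{KT} who treated trigonometric polynomial potentials by Poincar\'e's method. Their obstructions appear at a finite order of perturbation theory. Here a formal integral always exists, so the obstruction has to be found beyond all orders.
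\\ \\
\noindent (2) The idea of following separatrices to their complex singularities is due to Lazutkin, and was carried to completion for the standard map by Gelfreich.\cite{Gelfreich} That approach gives an asymptotic formula for the splitting, whose prefactor must then be shown to be nonzero.\cite{BCGS} Ushiki\cite{Ushiki} excluded saddle connections for entire diffeomorphisms of the plane by an appeal to Liouville's theorem, with no asymptotics at all. Theorem \ref{thm:split} is close in spirit to Ushiki's theorem. The return map is far from entire, however, and it is the singularity of the map at a grazing orbit that supplies the contradiction.
\\ \\
\noindent (3) The shear in Step 4 of the proof of Proposition \ref{prop:end} is a complex counterpart of the phase-dependent jump of an adiabatic invariant at a real separatrix crossing, computed by Cary, Escande, and Tennyson\cite{CET} and by Neishtadt.\cite{Neishtadt2} When $B>0$ and the gyroradius is small, the real gyromotion never undergoes such a crossing. The point of Sections \ref{sec:rigid} and \ref{sec:chaos} is that the complex gyromotion cannot avoid one.
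\\

None of this limits the practical accuracy of guiding center theory at small gyroradius. The splitting is exponentially small,\cite{Neishtadt} and the proof gives no lower bound on its size. What the results show is that, for the fields considered here, a non-perturbative model must be understood as an approximation even in the regime where Poincar\'e sections look perfectly regular.

Several questions remain open. I have not removed (H1), (H2), or the exceptional set from Theorem \ref{thm:chaos}. I do not know whether Theorem \ref{thm:rigid} holds for every analytic doubly periodic field, and Remark \ref{rem:cosh} shows that a proof would have to use the periodicity. Finally, the arguments apply only to fields with straight, parallel field lines. Classifying the three-dimensional fields with an exact slow manifold will require an analysis of the streaming along field lines in addition to the drift across them.

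\end{document}
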